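\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\F_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Galois Module Structure of $p$th-Power Classes]
{Galois Module Structure of $p$th-Power Classes of Procyclic Extensions of Degree $p^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which Galois modules, of any cardinality, occur as
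the group of $p$th-power classes of $K$ for a $\Z_p$-extension $K/F$. We
do this for base fields containing a primitive $p$th root of unity, for
the other fields of characteristic not $p$, and for fields of
characteristic $p$.
\end{abstract}

\maketitle
\parskip=8pt plus 2pt minus 2pt

For a Galois extension $K/F$, the group $J=K^\times/K^{\times p}$ is a
module over $\Gal(K/F)$. When $F$ contains a primitive $p$th root of
unity, $J$ is dual to the maximal elementary abelian $p$-quotient of the
absolute Galois group of $K$, so any restriction on $J$ is a restriction
on absolute Galois groups. Following work of Borevi\v{c} and Faddeev on
local fields, Min\'a\v{c} and Swallow \cite{ms} decomposed $J$ for cyclic
extensions of degree $p$ of such fields $F$, and in \cite{ms2} they
decided which decompositions occur. With Schultz \cite{mss} they extended
the decomposition to cyclic extensions of degree $p^n$ of all fields: $J$
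is a direct sum of cyclic modules, all but at most one of $p$-power
dimension. Later papers treat $p^m$th-power classes \cite{mss2},
biquadratic extensions \cite{cmss}, and other finite groups over special
fields \cite{e,hmnst}.

This paper settles the remaining procyclic $p$-extensions, those with
group $\Z_p$. The closest earlier work known to us in infinite degree is
by Bary-Soroker, Jarden and Neftin \cite{bjn}. They used Ulm invariants
to find the indecomposable summands of the dual module for the cyclotomic
extension attached to a Sylow subgroup of the absolute Galois group of
$\Q$. We also use Ulm invariants, but we allow every field and every
$\Z_p$-extension, and we solve the realization problem.

Infinite degree brings new phenomena. The module $J$ need not be a direct
sum of indecomposable modules, even over a global field, and norm indices
do not determine it. Nevertheless the answer is short. Hilbert's
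Theorem~90 forces every cyclic summand to have $p$-power dimension. In the
presence of a primitive $p$th root of unity there is one more
restriction, which comes from valuation theory and concerns only modules
on which an open subgroup acts trivially. There are no others.

Several of our tools have precedents. Lemma~\ref{le:h90} is a version of
the Hilbert~90 arguments in \cite{ms,mss}, and Lemma~\ref{le:bounded}
rests on the theory of rigid elements. Lemma~\ref{le:full} enlarges a
multiplicative group by means of a twisted group ring, a device found in
work of May \cite{may} and Saltman \cite{sal}. Lemma~\ref{le:glue} is an
elementary relative of the realization of free products as Galois groups
(see \cite{eh} and its use in \cite{ms2}). To reach all modules we
combine these with a construction that changes the upper layers of a
$\Z_p$-extension while preserving the lower ones.

\section{Main Theorems}

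Let $G\cong\Z_p$ have topological generator $\sigma$, and let $G_n$ be
its subgroup of index $p^n$. Put $T=\sigma-1$ and
$\Lambda=\Fp[[G]]=\Fp[[T]]$. By a \emph{module} we mean a discrete
$\Fp[G]$-module, or equivalently a torsion $\Lambda$-module. Examples are
\[
P_n=\Fp[G/G_n]=\Lambda/T^{p^n}\Lambda
\qquad\text{and}\qquad D=\Fp((T))/\Lambda .
\]
We write $M^{(\kappa)}$ for a direct sum of $\kappa$ copies of $M$. For
ordinals $\alpha$ define $T^\alpha M$ by iterating $T$ and intersecting
at limits, and set $U_\alpha(M)=M^G\cap T^\alpha M$. We call $M$
\begin{itemize}
\item \emph{bounded} if $T^hM=0$ for some finite $h$;
\item \emph{full} if the spaces $U_h(M)$, $h<\omega$, all have the same
infinite dimension;
\item \emph{admissible} if the dimension of every nonzero cyclic direct
summand of $M$ lies in $\{1,p,p^2,\dots\}$.
\end{itemize}

A \emph{$\Z_p$-extension} is a Galois extension $K/F$ with group $G$. Its
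layers are the fields $K_n=K^{G_n}$. For a commutative ring $R$ put
$J(R)=R^\times/R^{\times p}$, written additively. We abbreviate $J=J(K)$,
and brackets denote images in $J$. The notation $\xi_p\in F$ means that
$F$ has characteristic not $p$ and contains a primitive $p$th root of
unity.

Our first theorem is the form taken in infinite degree by the
decompositions of \cite{ms,mss}.

\begin{theorem}\label{th:structure}
Let $K/F$ be a $\Z_p$-extension of an arbitrary field. Then $J$ is
admissible, and it contains a submodule $Y=\bigoplus_{n\ge0}Y_n$ such that
\begin{enumerate}
\item $Y_n$ is a free $\Fp[G/G_n]$-module of rank
\[
\dim_{\Fp}\,[N_{K_n/F}(K_n^\times)]\big/[N_{K_{n+1}/F}(K_{n+1}^\times)];
\]
\item each $Y_0\oplus\dots\oplus Y_n$ is a direct summand of $J$; and
\item $J/Y$ is a direct sum of copies of $D$.
\end{enumerate}
\end{theorem}

The next two theorems are the main results. Neither makes any assumption
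of finiteness or countability.

\begin{theorem}\label{th:root}
Let $p$ be any prime. A module $M$ is isomorphic to $J(K)$ for some
$\Z_p$-extension $K/F$ with $\xi_p\in F$ if and only if
\begin{enumerate}
\item $M$ is admissible; and
\item if $M$ is nonzero and bounded, then $M$ has a direct summand of
dimension $1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:noroot}
Let $M$ be a module.
\begin{enumerate}
\item Suppose $p>2$. Then $M\cong J(K)$ for some $\Z_p$-extension $K/F$
of characteristic not $p$ with $\xi_p\notin F$ if and only if $M$ is
admissible.
\item For any $p$, we have $M\cong J(K)$ for some $\Z_p$-extension $K/F$
of characteristic $p$ if and only if $M$ is zero, or is admissible and
full.
\end{enumerate}
\end{theorem}

In particular, nothing restricts the elements of infinite height.

\begin{corollary}\label{co:universal}
Every module is isomorphic to $T^\omega J$ for some $\Z_p$-extension
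$K/F$ with $\xi_p\in F$.
\end{corollary}

For countable fields the classification becomes numerical. Let $d$ be the
number of copies of $D$ in the largest $T$-divisible submodule of $J$, and
let $u_\alpha=\dim U_\alpha(J)/U_{\alpha+1}(J)$.

\begin{corollary}\label{co:countable}
If $F$ is countable, then $d$ and the $u_\alpha$ determine $J$ up to
isomorphism. A family of cardinals $d,u_\alpha\le\aleph_0$, with
$u_\alpha=0$ beyond some countable ordinal, arises from a
$\Z_p$-extension of a countable field containing $\xi_p$ if and only if
\begin{enumerate}
\item $u_h=0$ whenever $h$ is finite and $h+1$ is not a power of $p$;
\item whenever $u_\alpha\ne0$ and $\alpha\ge\beta+\omega$, we have
$u_{\beta+j}\ne0$ for some finite $j$; and
\item if $d=0$ and $\{\alpha: u_\alpha\ne0\}$ is finite and nonempty,
then $u_0\ne0$.
\end{enumerate}
\end{corollary}

The transfinite invariants already appear in classical examples.

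\begin{corollary}\label{co:curve}
Let $F$ be the function field of a smooth projective geometrically
connected curve $\mathcal C$ over a finite field $k$. Let $k_\infty$ be
the $\Z_p$-extension of $k$, and let $K=Fk_\infty$. Then
$T^\omega J\cong\Pic(\mathcal C_{k_\infty})[p]$. The module $J$ is a
direct sum of indecomposable modules if and only if $p$ does not divide
the class number of $F$.
\end{corollary}

Section~2 establishes the restrictions on $J$, Section~3 contains the
constructions, and Section~4 completes the proofs.

\section{Torsion Modules and Fixed Elements of $J$}

Since $\Lambda$ is a discrete valuation ring, the theory of abelian
$p$-groups applies to modules, with $T$ in place of $p$. We use the
following standard facts (see \cite{k} and \cite{fu}).

The socle of $M$ is $M^G$, so a homomorphism that is injective on $M^G$
is injective. A divisible module, that is, one with $M=TM$, is injective
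and is a direct sum of copies of $D$. A bounded module is a direct sum of
cyclic modules. Free $\Lambda/T^\ell$-modules are injective over
$\Lambda/T^\ell$. A submodule $X\subset M$ is \emph{pure} if
$X\cap T^hM=T^hX$ for all finite $h$. In that case every homomorphism
from a bounded module to $M/X$ lifts to $M$. Bounded pure submodules are
direct summands.

Every module $M$ has a \emph{basic} submodule: a pure submodule $Y$ which
is a direct sum of cyclic modules and has $M/Y$ divisible. The number of
summands of $Y$ of dimension $\ell$ is $\dim U_{\ell-1}(M)/U_\ell(M)$. If
$X$ is a direct summand of $Y$, then $Y/X$ is basic in $M/X$. A module
$M$ is admissible if and only if
\begin{equation}\label{eq:adm}
U_{p^n}(M)=U_{p^{n+1}-1}(M)\qquad\text{for all } n\ge0 .
\end{equation}

The \emph{length} of $x\in M$ is $\dim\Lambda x$. Note that
$\sigma^{p^n}-1=T^{p^n}$ in $\Lambda$, and that $N_{K_m/K_n}$ acts on
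$[K_m^\times]$ as $T^{p^m-p^n}$.

\begin{lemma}\label{le:coset}
If $x\in M\setminus TM$, then some element of $x+TM$ generates a direct
summand of $M$. In particular, if $M^G\subset T^\omega M$ then $M$ is
divisible.
\end{lemma}

\begin{proof}
Take $x$ of least length $\ell$ in its coset. Then
$T^{\ell-1}x\notin T^\ell M$, so $\Lambda x\cong\Lambda/T^\ell$ embeds in
$M/T^\ell M$. By injectivity it is a retract of $M/T^\ell M$, and hence of
$M$. The element $T^{\ell-1}x$ lies in $M^G\setminus T^\omega M$, which
proves the second statement.
\end{proof}

For the rest of this section $K/F$ is a $\Z_p$-extension and $\mu$ is the
group of $p$-power roots of unity in $K$.

\begin{lemma}\label{le:fixed} Let $n\ge0$.
\begin{enumerate}
\item[a)] $J^{G_n}=[K_n^\times]$ and $H^1(G_n,K^\times/\mu)=0$.
\item[b)] Every $\zeta\in\mu\cap K_n$ is a norm from $K_m$ for all
$m\ge n$. Hence $[\mu]\subset T^\omega J$.
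\item[c)] Suppose $\xi_p\in F$. The kernel $C_n$ of $J(K_n)\to J$ has
order $p$, the norm maps $C_n$ isomorphically onto $C_0$, and
$J(K_n)\cong C_n\oplus J^{G_n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) We have $H^1(G_n,K^\times)=0$, and $H^2(G_n,-)$ vanishes on torsion
$G_n$-modules. So $H^1(G_n,-)$ vanishes on every quotient of $K^\times$
by a group of roots of unity. This applies to $K^\times/\mu$ and to
$K^{\times p}$, and the latter case gives $J^{G_n}=[K_n^\times]$.

b) If $\zeta^{p^e}=1$ then $N_{K_{m+e}/K_m}(\zeta)=1$, so
$\zeta=\sigma^{p^m}(y)/y$ for some $y\in K^\times$. The element
$\sigma^{p^n}(y)/y$ lies in $K_m$, and its norm to $K_n$ is $\zeta$.

c) By Kummer theory $C_n=\Hom(G_n,\langle\xi_p\rangle)$. The norm
corresponds to corestriction, that is, to composition with the transfer
$G\to G_n$, $g\mapsto g^{p^n}$, which is an isomorphism. The norm
$J(K_n)\to J(F)$, followed by a linear projection onto $C_0\cong C_n$,
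gives a $G$-invariant retraction onto $C_n$.
\end{proof}

\begin{lemma}\label{le:h90}
The module $J$ is admissible.
\end{lemma}

\begin{proof}
Let $p^n<\ell<p^{n+1}$ and let $x\in J$ satisfy $T^\ell x=0$. By
\eqref{eq:adm} it suffices to show that $T^{\ell-1}x\in T^\ell J$. Write
$A=K^\times/\mu$ additively. This group has no $p$-torsion. By
Lemma~\ref{le:fixed}a), $x$ has a representative in $K_{n+1}^\times$; let
$\gamma$ be its image in $A$. Put
\[
\eta=\sum_{j=0}^{p^n-1}\sigma^j,\qquad \nu=\sum_{j=0}^{p-1}\sigma^{jp^n}.
\]
Since $T^{p^{n+1}-1}x=0$, we have $\nu\eta\gamma=pf$ for some $f\in A$,
and $f$ is necessarily fixed by $G$. Then $\nu(\eta\gamma-f)=0$. As
$H^1(G_n,A)=0$, there is $w\in A$ with
\[
\eta\gamma-f=(\sigma^{p^n}-1)w=\eta(\sigma-1)w.
\]
Applying $\sigma-1$ gives $(\sigma^{p^n}-1)(\gamma-(\sigma-1)w)=0$. Hence
$T^{p^n}x$ lies in $T^{p^n+1}J+[\mu]$, which equals $T^{p^n+1}J$ by
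Lemma~\ref{le:fixed}b). Now apply $T^{\ell-1-p^n}$.
\end{proof}

For the second restriction we quote the following result. It is the case
$n=1$ of the Main Theorem of C-pairs in \cite{t}, and it grew out of work
of Ware, Hwang--Jacob, Koenigsmann, Efrat and Bogomolov--Tschinkel.

\begin{proposition*}
Let $E$ be a field and let $\theta,\psi\colon E^\times/\{\pm1\}\to\Fp$ be
linearly independent homomorphisms such that
\[
\theta(x)\psi(1-x)=\theta(1-x)\psi(x)\qquad\text{for all } x\in E\setminus\{0,1\}.
\]
Then there is a valuation ring $(\Oc,\m)$ of $E$ such that $\theta$ and
$\psi$ vanish on $1+\m$, and some nonzero linear combination $\varphi$ of
$\theta$ and $\psi$ vanishes on $\Oc^\times$.
\end{proposition*}

\begin{lemma}\label{le:bounded}
If $\xi_p\in F$ and $J$ is nonzero and bounded, then $J$ has a direct
summand of dimension $1$.
\end{lemma}

\begin{proof}
We first construct a $G$-invariant valuation. By Lemma~\ref{le:fixed}b),
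$-1\in K^{\times p}$. Choose $n$ so that $T^{p^n}J=0$ and $-1$ is a $p$th
power in $L=K_n$. Write $E=K_{n+1}=L(\beta)$ with $\beta^p=b\in L$. The
map $L^\times\to J$ is onto, so $H=L^\times E^{\times p}$ has index at
most $p$ in $E^\times$, by Lemma~\ref{le:fixed}c). Also $\beta\notin H$,
because $N_{E/L}(H)\subset L^{\times p}$ and $N_{E/L}(\beta)=\pm b$. Let
$\theta\colon E^\times\to\Fp$ have kernel $H$ and satisfy
$\theta(\beta)=1$. It is $G$-invariant, since the pro-$p$ group $G$ acts
trivially on $E^\times/H$. Let $\psi\colon E^\times\to\Fp$ be induced by a
nonzero functional on $J/TJ$. It is also invariant. It is nonzero on
$L^\times$, so it is independent of $\theta$.

Let $x\in E\setminus\{0,1\}$. Modulo $p$th powers write $x=\beta^iu$ and
$1-x=\beta^jw$ with $u,w\in L^\times$. Since
$(\beta,\beta)=(\beta,-1)=0$, the Steinberg relation for symbol algebras
of degree $p$ reads
\[
0=(x,1-x)_E=(\beta,w^iu^{-j})_E+(u,w)_E .
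\]
Corestriction to $L$ kills the last term and gives $(b,w^iu^{-j})_L=0$.
Thus $w^iu^{-j}$ is a norm from $E$, and its class lies in
$T^{p^{n+1}-p^n}J=0$. Therefore $i[1-x]=j[x]$ in $J$. Applying $\psi$, we
see that the Proposition applies. Let $\Oc$ and $\varphi$ be as there.

By invariance, every conjugate of $\Oc$ has the stated properties, with
the same $\varphi$. If $\Oc_1$ and $\Oc_2$ have them, then so does the
ring $\Oc_1\Oc_2$ which they generate: its maximal ideal is contained in
theirs, and its unit group is $\Oc_1^\times\Oc_2^\times$ by the
approximation theorem in its residue field. So we may assume that $\Oc$
is $G$-stable. Its valuation is then $G$-invariant, because an ordered
abelian group has no nontrivial order-preserving automorphism of finite
order. Let $\Gamma_F\subset\Gamma_{K_1}\subset\Gamma_E$ be the value
groups. The indices are finite, so the three groups $\Gamma/p\Gamma$ have
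the same dimension, and this dimension is positive since $\varphi\ne0$.

Now suppose that $J$ has no summand of dimension $1$. By
Lemma~\ref{le:h90}, $U_0(J)=U_{p-1}(J)$, that is,
$[F^\times]=[N_{K_1/F}(K_1^\times)]$. By Lemma~\ref{le:fixed}c), $C_0$
also consists of classes of norms. Hence $N_{K_1/F}$ is surjective, and so
$\Gamma_F=p\Gamma_{K_1}$. As $[K_1:F]=p$, the groups $\Gamma/p\Gamma$ have
order $p$, and $K_1$ has the same residue field $\bar F$ as $F$. Every
unit of $F$ is the norm of a unit, so $J(\bar F)=0$.

It follows that $J(\bar E)=0$. Indeed, in residue characteristic $p$ the
field $\bar F$ is perfect, and so is $\bar E$. In other residue
characteristics $\bar F$ contains $\xi_p$ and has no cyclic extension of
degree $p$. Since $\bar E/\bar F$ is then a Galois $p$-extension,
$\bar E=\bar F$. Consequently
$E^\times/(1+\m)E^{\times p}\cong\Gamma_E/p\Gamma_E$ has order $p$. This
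contradicts the independence of $\theta$ and $\psi$.
\end{proof}

\section{Extensions with Prescribed Modules}

Given a $\Z_p$-extension $k_\infty/k$ and a commutative $k$-algebra $E$,
put $E_n=E\otimes_kk_n$ for $0\le n\le\infty$, with $G$ acting on the
second factor. We say that a field $E$ \emph{realizes $M$ over $k$} if
$E_\infty$ is a field and $J(E_\infty)\cong M$. In that case $E_\infty/E$
is a $\Z_p$-extension.

\begin{lemma}\label{le:full}
Suppose that $k_\infty$ is countable and $J(k_\infty)=0$. Then every full
admissible module $M$ is realized over $k$ by a field $E$ such that
$k_\infty$ is algebraically closed in $E_\infty$.
\end{lemma}

\begin{proof}
Consider fields $L\supset k_\infty$ in which $k_\infty$ is algebraically
closed, equipped with a discrete $G$-action extending that on $k_\infty$
and with an embedding of modules $J(L)\subset M$. Then $L/L^G$ is a
$\Z_p$-extension with $L=(L^G)_\infty$, and the group $\mu$ of $p$-power
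roots of unity in $L$ is divisible. Call $L$ \emph{small} if
\[
\dim U_h(M)/(U_h(M)\cap J(L))\ge|L|\qquad\text{for all } h<\omega .
\]

\emph{Claim.} If $L$ is small, $m\in M\setminus J(L)$ and $Tm\in J(L)$,
then there is a small $L'\supset L$, extending both the action and the
embedding, with $|L'|=|L|$ and $m\in J(L')$.

The claim implies the lemma. Finitely many applications of it capture any
given element of $M$. Let $\lambda=\dim M^G=|M|$ and enumerate $M$ in
order type $\lambda$. Start with $L=k_\infty$, capture the elements in
turn, and take unions at limits. At a limit stage $\alpha<\lambda$ the
field has cardinality at most $|\alpha|<\lambda$, so it is small. The
union of all the fields has $J(L)=M$.

To prove the claim, we first construct a discrete $\Z[G]$-module
$A\supset L^\times$ such that
\begin{enumerate}
\item[(i)] $A/L^\times$ is free abelian of finite rank;
\item[(ii)] $H^1(G_i,A)=0$ for all $i$; and
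\item[(iii)] $J(L)\subset M$ extends to an embedding $A/pA\subset M$
whose image contains $m$.
\end{enumerate}
We may change $m$ by an element of $J(L)$. If $Tm\in TJ(L)$, we may
therefore assume $Tm=0$, and $A=L^\times\oplus\Z$ works. Otherwise, by
Lemmas~\ref{le:coset} and~\ref{le:h90}, we may assume that $x=Tm$
satisfies $J(L)=J'\oplus\Lambda x$ with $\Lambda x\cong P_n$.

Put $c=p^{n+1}-p^n$. By \eqref{eq:adm} we have
$T^{p^n}m=T^{p^{n+1}-1}m_2$ for some $m_2\in M$. Thus
\[
m=m_1+T^{c-1}m_2,\qquad T^{p^n}m_1=0,\qquad T^{p^{n+1}}m_2=0 .
\]
We can arrange that $T^{p^n-1}m_1\notin J(L)$. If this fails, use
smallness to choose $u\in M$ with $T^{p^{n+1}-2}u\in M^G\setminus J(L)$,
and replace $(m_1,m_2)$ by $(m_1+T^{c-1}u,\,m_2-u)$.

Let $Q=\Z[G/G_n]e$ and $Q'=\Z[G/G_n]e_1\oplus\Z[G/G_{n+1}]e_2$. Map $Q$
to $L^\times$ by sending $e$ to a $G_n$-fixed representative of $x$, and
map $Q$ to $Q'$ by
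\[
e\longmapsto(\sigma-1)e_1+\sum_{j=0}^{p-1}\sigma^{jp^n}e_2 .
\]
Let $A$ be the pushout. The map $Q\to Q'$ is a split injection of abelian
groups, which gives (i). Next, $A/pA=J'\oplus P_ne_1\oplus P_{n+1}e_2$,
with $x=Te_1+T^ce_2$. Its socle is
$J(L)^G\oplus\langle T^{p^n-1}e_1\rangle$. So sending $e_1,e_2$ to
$m_1,m_2$ gives (iii).

For (ii), use the exact sequence $0\to Q\to L^\times\oplus Q'\to A\to0$.
The middle term has trivial $H^1$, so it suffices to show that
$H^2(G_i,Q)\to H^2(G_i,L^\times/\mu)$ is injective. These are $p$-primary
torsion groups. Each of $B=Q$ and $B=L^\times/\mu$ has no $p$-torsion and
has $H^1(G_i,B)=0$, whence $H^2(G_i,B)[p]=H^1(G_i,B/pB)$. Injectivity
follows because $Q/pQ=\Lambda x$ is a direct summand of $J(L)$.

Now let $R=L\otimes_{\Z[L^\times]}\Z[A]$. By (i) this is a Laurent
polynomial ring over $L$. It carries a discrete $G$-action, and
$R^\times=A$. Let $L'$ be its field of fractions. By unique
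factorization, $\Delta=L'^\times/A$ is a direct sum of modules
$\Z[G/G_i]$. By (ii), $L'^\times\cong A\oplus\Delta$, and so
$J(L')=A/pA\oplus\Delta/p\Delta$.

Put $\kappa=|L|=|L'|$. Since $J(L)$ has finite index in $A/pA$, each
$U_h(M)$ still has dimension at least $\kappa$ modulo $A/pA$. Hence any
direct sum of at most $\kappa$ cyclic modules, of dimensions $\ell_j$,
embeds in $M$ so as to meet $A/pA$ trivially: choose successively
elements $T^{\ell_j-1}z_j\in M^G$ that are independent modulo $A/pA$, and
send the generators to the $z_j$. Apply this to
$\Delta/p\Delta\oplus\bigoplus_nP_n^{(\kappa)}$. The first summand
supplies the embedding $J(L')\subset M$, and the second shows that $L'$
is small.
\end{proof}

For an ordered abelian group $\Gamma$, let $E((\Gamma))$ be the ring of
Hahn series $\sum c_\gamma t^\gamma$ with coefficients in $E$. If $E$ is
a field of characteristic not $p$, then
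$J(E((\Gamma)))=J(E)\oplus\Gamma/p\Gamma$.

\begin{lemma}\label{le:glue}
Let $k_\infty/k$ be a $\Z_p$-extension of characteristic not $p$. Let
$E=E^{(1)}\times\dots\times E^{(c)}$ be a product of extension fields of
$k$ such that $E^{(1)}_\infty$ is a field. Then there is a field
$F\supset k$ such that $F_\infty$ is a field, together with surjections of
modules
\[
\rho_n\colon J(F_n)\lra J(E_n),\qquad 0\le n\le\infty,
\]
compatible with one another and with the maps from $J(k_n)$, such that
the following hold.
\begin{enumerate}
\item[a)] If no $E^{(j)}$ contains $\xi_p$, then $\xi_p\notin F$ and
$\rho_\infty$ is bijective.
\item[b)] If $\xi_p\in k$ and no $E^{(j)}$ contains a copy of $k_\infty$
over $k$, then $\ker\rho_\infty\cong D^{(c-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be an ordered $\Q$-vector space with a basis of positive
elements $\gamma_e$ indexed by $e\in E$. Put
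$\Omega=E((\Gamma))=\prod_jE^{(j)}((\Gamma))$. For finite $n$ we have
$\Omega_n=E_n((\Gamma))$, so $J(\Omega_n)=J(E_n)$ for all $n\le\infty$.
The elements $x_e=e+t^{\gamma_e}$ are algebraically independent over $k$
in each factor of $\Omega$. So they generate over $k$ a subfield of the
ring $\Omega$. Let $F$ be a maximal subfield of $\Omega$ containing it.
For finite $n$ the ring $F_n$ embeds in $E^{(1)}_n((\Gamma))$, so it is a
field.

Let $\rho_n$ be induced by $F_n\subset\Omega_n$. These maps commute with
norms. They are surjective, because a unit $\sum e_i\otimes c_i$ of $E_n$
is the leading coefficient of $\sum x_{e_i}\otimes c_i$ in every factor.
Moreover $\rho_0$ is injective: if $f\in F\setminus F^p$ had a $p$th root
$y\in\Omega$, then $F[y]$ would be a larger subfield.

Let $Z=\ker\rho_\infty$ and $W_n=\ker(J(E_n)\to J(E_\infty))$. By
Lemma~\ref{le:fixed}a), $Z^G$ is the image of $\rho_0^{-1}(W_0)$.

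In case a), no Galois $p$-extension of $E^{(j)}$ contains $\xi_p$, so no
element of $E^{(j)}$ acquires a new $p$th root in one. Thus $W_0=0$ and
$Z=0$. Also $\xi_p\notin F$, as $F$ embeds in $E^{(1)}((\Gamma))$.

In case b), each $E^{(j)}_\infty$ is a finite product of copies of a
$\Z_p$-extension of $E^{(j)}$. By Lemma~\ref{le:fixed}c), $\dim W_0=c$ and
the norm $W_n\to W_0$ is onto for all large $n$. The kernel of
$J(F)\to J(F_\infty)$ has order $p$, so $\dim Z^G=c-1$. Given
$f\in\rho_0^{-1}(W_0)$ and large $n$, choose $g\in\rho_n^{-1}(W_n)$ with
$\rho_0(N_{F_n/F}\,g)=\rho_0(f)$. Then $f=N_{F_n/F}\,g$, and the image of
$g$ lies in $Z$. Hence $Z^G\subset T^{p^n-1}Z$ for all large $n$, and $Z$
is divisible by Lemma~\ref{le:coset}.
\end{proof}

Fix compatible primitive $p^m$th roots of unity
$\zeta_m\in\overline{\Q}$. If $F\supset\overline{\Q}$ and
$a\in F\setminus F^p$, then the fields $K_m=F(a^{1/p^m})$, with
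$\sigma(a^{1/p^m})=\zeta_ma^{1/p^m}$, are the layers of a
$\Z_p$-extension. We call it the \emph{radical extension} defined by $a$.
Let $\Rc$ be the class of modules realized over $k=\overline{\Q}(s)$,
where $k_\infty$ is the radical extension defined by $s$.

For a module $B$, transport the action along $G\cong G_i$,
$\sigma\mapsto\sigma^{p^i}$, and induce to $G$. Denote the result by
$\Ind_iB$. Thus $\Ind_iP_n=P_{n+i}$.

\begin{lemma}\label{le:class} \
\begin{enumerate}
\item[a)] The zero module and all full admissible modules lie in $\Rc$.
\item[b)] If $M,B\in\Rc$ and $i\ge0$, then $M\oplus\Ind_iB\oplus D\in\Rc$.
\item[c)] If $M\in\Rc$ and $n\ge0$, then $\Fp\oplus M^{G_n}\in\Rc$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The surjection $\Gal(\bar k/k)\to G$ has a section. The fixed field
$k'$ of its image satisfies $k'_\infty=\bar k$. So $k'$ realizes $0$, and
Lemma~\ref{le:full} applies over $k'$.

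b) Let $E^{(1)}$ realize $M$. The extension $k_\infty/k_i$ is isomorphic
to $k_\infty/k$, so some field $E^{(2)}$ realizes $B$ over $k_i$. The ring
$E^{(2)}\otimes_kk_\infty$ is a product of $p^i$ fields permuted
transitively by $G$, and its group of $p$th-power classes is $\Ind_iB$.
Apply Lemma~\ref{le:glue}b) and the injectivity of $D$.

c) Let $E$ realize $M$. Make $E'=E((t))$ a $k$-algebra by
$s\mapsto st^{p^n}$. Then $E'_n=E_n((t))$, with $G$ acting on the
coefficients, and $E'_\infty$ is the field obtained from $E'_n$ by
adjoining the $p$-power roots of the uniformizer $s^{1/p^n}t$. The
inclusion $E_n\subset E'_\infty$ therefore induces
$J(E_n)\cong J(E'_\infty)$. Apply Lemma~\ref{le:fixed}c).
\end{proof}

\begin{remark}
Suppose that $F$ has characteristic not $p$ and contains all $p$-power
roots of unity, and let $L/F$ be cyclic of degree $p^n$. The proof of c)
shows that $J(L)$ is the module of a $\Z_p$-extension of $F((t))$. For
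such fields the bounded case of Theorem~\ref{th:root} therefore contains
the shape of the decompositions in \cite{ms,mss}. The summand required by
condition (2) corresponds to the exceptional summand $X$ of those papers.
\end{remark}

The last construction keeps the $n$th layer of an extension and replaces
the layers above it.

\begin{lemma}\label{le:perturb}
Let $K/F$ be a radical extension and $\pi\colon J(K_n)\to P_n$ a nonzero
homomorphism of modules. Then there are a radical extension $K'/F'$, an
equivariant inclusion $K_n\subset K'_n$, and an exact sequence
\[
0\lra D\lra J(K')\overset{\rho}{\lra}J(K)\oplus P_n\lra0
\]
such that $J(K_n)\to J(K')$ is injective and its composite with $\rho$ is
$x\mapsto([x],\pi(x))$.
\end{lemma}

\begin{proof}
There is a nonzero functional $g$ on $J(K_n)$ with
$\pi(x)=\sum_{\tau\in G/G_n}g(\tau^{-1}x)\tau$. Choose
$b\in K_n^\times$ with $g(b)=1$. Adjoin to $K_n$ the $p$th roots of all
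elements killed by $g$, and let $L$ be a maximal algebraic extension of
the resulting field in which $b$ is not a $p$th power. By Kummer theory
$J(L)$ is generated by $b$, and $J(K_n)\to J(L)\cong\Fp$ is $g$. Hence
$J(L\otimes_FK_n)\cong P_n$, in such a way that the map induced by
$x\mapsto1\otimes x$ is $\pi$.

Let $a$ define $K/F$ and put $\alpha=a^{1/p^n}$. For this proof let
$k=F(y)$, and let $k_\infty$ be the radical extension defined by
$ay^{p^n}$. Then $k_n=k(\alpha y)=K_n(y)$, equivariantly. We use two
extension fields of $k$.

The first is $E^{(1)}=F((\Q))$, with $y\mapsto1+t$. As $1+t$ has
compatible $p$-power roots, $E^{(1)}_m=K_m((\Q))$. Thus
$J(E^{(1)}_m)=J(K_m)$ for all $m\le\infty$, where $K_\infty=K$.

The second is $E^{(2)}=L((y))$. Here
$E^{(2)}_n=(L\otimes_FK_n)((y))$, and $E^{(2)}_\infty$ arises from this
product of fields by adjoining to each factor the $p$-power roots of the
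uniformizer $\alpha y$. Thus
$J(E^{(2)}_\infty)=J(L\otimes_FK_n)\cong P_n$.

Lemma~\ref{le:glue}b) provides a field $F'\supset k$, the radical
extension $K'=F'_\infty$, and the exact sequence, with the stated
composite. Suppose that $x\in K_n^\times$ is a $p$th power in $K'$. Then
$x$ and some $(\alpha y)^e$ have the same class in $J(K'_n)$. Apply
$\rho_n$. Valuations in $E^{(2)}_n$ show that $p\mid e$. The component
$J(E^{(1)}_n)=J(K_n)$ then shows that $x\in K_n^{\times p}$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
Let $Y$ be a basic submodule of $J$. By Lemma~\ref{le:h90} it has the form
$\bigoplus Y_n$ with $Y_n$ free over $\Fp[G/G_n]$, and (2) and (3) hold.
By \eqref{eq:adm} the rank of $Y_n$ is
$\dim U_{p^n-1}(J)/U_{p^{n+1}-1}(J)$. Finally, Lemma~\ref{le:fixed}a)
gives
\[
U_{p^n-1}(J)=T^{p^n-1}(J^{G_n})=[N_{K_n/F}(K_n^\times)].\qedhere
\]
\end{proof}

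The next two proofs use the following decomposition. \emph{Every
admissible $M$ can be written as}
\begin{equation}\label{eq:split}
M=B\oplus M',
\end{equation}
\emph{where $B$ and $M'$ are admissible, $B$ is bounded, and $M'$ is either
full or equal to $D^{(r)}$ with $r$ finite.} Indeed, choose $n$ so that
$\dim U_{p^n}(M)$ is least. Let $B$ be the sum of the summands of
dimension at most $p^n$ in a decomposition of a basic submodule, and let
$M'$ be a complement of $B$ in $M$. Then $U_h(M')=U_{p^n}(M)$ for
$h\le p^n$, and $U_h(M')=U_h(M)$ for $h\ge p^n$. These spaces have the
same dimension for all finite $h$. If it is finite, they coincide, and
$M'$ is divisible by Lemma~\ref{le:coset}.

\begin{proof}[Proof of Theorem~\ref{th:root}]
The conditions are necessary by Lemmas~\ref{le:h90} and~\ref{le:bounded}.
For the converse, note first that $D^{(\kappa)}\in\Rc$ for every cardinal
$\kappa$, by Lemma~\ref{le:class}a) if $\kappa$ is zero or infinite, and
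by Lemma~\ref{le:class}b) otherwise.

\emph{Step 1: bounded modules.} We prove two statements by induction on
$n$.
\begin{enumerate}
\item[$(A_n)$] An admissible module killed by $T^{p^n}$ and having a
summand $\Fp$ lies in $\Rc$.
\item[$(B_n)$] If $M'\in\Rc$, and $B$ is admissible and killed by
$T^{p^n}$, then $M'\oplus B\oplus D\in\Rc$.
\end{enumerate}
First, $(A_n)$ implies $(B_n)$. If $B\ne0$ and $P_i$ is its smallest
cyclic summand, then $B=\Ind_iB'$ with $B'$ as in $(A_n)$. So
Lemma~\ref{le:class}b) applies, as it also does when $B=0$.

Next, a module as in $(A_n)$ has the form
$\Fp\oplus P_n^{(\kappa)}\oplus B$, where $B=0$ if $n=0$ and
$T^{p^{n-1}}B=0$ if $n>0$. If $n>0$ and $\kappa=0$, use $(A_{n-1})$.
Otherwise $D^{(\kappa)}\oplus B\in\Rc$; for $n>0$ this follows from
$(B_{n-1})$. Since $D^{G_n}\cong P_n$, Lemma~\ref{le:class}c) gives
$(A_n)$.

\emph{Step 2: modules with a summand $D$.} By \eqref{eq:split},
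Lemma~\ref{le:class}a) and $(B_n)$, we have $M\oplus D\in\Rc$ for every
admissible $M$.

A module with a bounded basic submodule is the direct sum of that
submodule and a divisible module. Steps 1 and 2 prove the theorem for
such modules.

\emph{Step 3: the remaining modules.} Let $M$ be admissible with an
unbounded basic submodule. Choose a direct summand
$X=\bigoplus_{i\ge1}X_i$ of that submodule with $X_i\cong P_{n_i}$ and
$n_1<n_2<\cdots$. Put $X_{\ge i}=\bigoplus_{j\ge i}X_j$ and
$M_i=M/X_{\ge i}$. Each $X_{\ge i}$ is pure in $M$, the module $M_1$ is
admissible, and the sequences $0\to X_i\to M_{i+1}\to M_i\to0$ split. Fix
splittings $M_{i+1}=M_i\oplus X_i$.

For $i\ge1$ we shall construct radical extensions $K^{(i)}/F^{(i)}$ and
surjections
\[
q_i\colon J(K^{(i)})\lra M_i,\qquad \ker q_i\cong D^{(i)}.
\]
Given these, let $L_i=K^{(i)}_{n_i}$ and $V_i=J(L_i)$. Let
$\bar q_i\colon V_i\to M_i$ be the induced map, and let $R_i$ be the
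kernel of $V_i\to M_i\to M_1$. We have
\[
J(K^{(i)})\cong D^{(i)}\oplus X_1\oplus\dots\oplus X_{i-1}\oplus M_1 .
\]
So by Lemma~\ref{le:fixed}c), the map $V_i^G\to M_1^G$ is onto and
$\dim R_i^G=1+i+(i-1)=2i$.

At the same time we construct equivariant inclusions
$L_i\subset L_{i+1}$, inducing inclusions $V_i\subset V_{i+1}$, and
compatible homomorphisms $\iota_i\colon V_i\to M$ such that
\begin{enumerate}
\item[(i)] $\iota_i$ lifts $\bar q_i$; and
\item[(ii)] $\iota_i$ maps $R_i^G$ isomorphically onto
$(X_1\oplus\dots\oplus X_{2i})^G$.
\end{enumerate}

Start with $V_0=R_0=0$ and $\iota_0=0$. Step 2, applied to $M_1\oplus D$,
provides $K^{(1)}$ and $q_1$. If $i\ge1$ and $\iota_i$ has been
constructed, apply Lemma~\ref{le:perturb} to $K^{(i)}$, $n=n_i$, and the
map
\[
\pi\colon V_i\overset{\iota_i}{\lra}M\lra M_{i+1}\lra X_i,
\]
which is nonzero by (ii). This gives $K^{(i+1)}$, with
$L_i\subset K^{(i+1)}_{n_i}\subset L_{i+1}$ and $V_i\subset V_{i+1}$. Put
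$q_{i+1}=(q_i\oplus\mathrm{id})\circ\rho$. Its kernel is $D^{(i+1)}$. By
construction, the restriction of $\bar q_{i+1}$ to $V_i$ is the reduction
of $\iota_i$ modulo $X_{\ge i+1}$. In particular $R_{i+1}\cap V_i=R_i$.

We now define $\iota_{i+1}$, for $i\ge0$. By (ii), the spaces $R_i^G$ and
$R_{i+1}^G$ have the same image $(X/X_{\ge i+1})^G$ under $\bar q_{i+1}$.
Hence $R_{i+1}^G=R_i^G\oplus S$, where $\dim S=2$ and
$\bar q_{i+1}(S)=0$. Let $\phi\colon V_i\oplus S\to M$ be $\iota_i$ on
$V_i$ and an isomorphism onto $(X_{2i+1}\oplus X_{2i+2})^G$ on $S$. It
lifts the restriction of $\bar q_{i+1}$. By purity, $\bar q_{i+1}$ also
has a lift $\phi'\colon V_{i+1}\to M$. On $V_i\oplus S$ the difference
$\phi-\phi'$ takes values in
\[
I=\{x\in X_{\ge i+1}: T^{p^{n_{i+1}}}x=0\}.
\]
This is a free, hence injective, $\Fp[G/G_{n_{i+1}}]$-module. Extend the
difference to a map $V_{i+1}\to I$ and add it to $\phi'$. The result
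$\iota_{i+1}$ extends $\phi$ and satisfies (i) and (ii). This completes
the induction.

Let $K=\bigcup L_i$. The group $G$ acts faithfully and discretely on $K$,
so $K/K^G$ is a $\Z_p$-extension, and $\xi_p\in K^G$. We have
$J=\bigcup V_i$, and the $\iota_i$ define a map $\iota\colon J\to M$. We
show that it is an isomorphism.

By (i), $\ker\iota_i\subset R_i$. By (ii) this kernel has trivial socle,
so $\iota$ is injective. Also $\iota(J^G)$ contains $X^G$ and maps onto
$M_1^G$, so $M^G\subset\iota(J)$.

By induction on length, it remains to show that $m\in\iota(J)$ whenever
$m\in M$ and $Tm=\iota(v)$ with $v\in V_i$. Since $q_{i+1}$ is onto with
divisible kernel, the image of $v$ in $J(K^{(i+1)})$ has the form $Tw$.
The length of $w$ is at most $p^{n_i}+1\le p^{n_{i+1}}$, so $w$ is the
image of some $v'\in V_{i+1}$. Then $v-Tv'$ lies in the kernel of
$V_{i+1}\to J(K^{(i+1)})$. Its norm in $J(F^{(i+1)})$ is zero, because
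the norm is $G$-invariant and $v$ comes from a layer below $L_{i+1}$. By
Lemma~\ref{le:fixed}c), $v=Tv'$. Therefore
$m-\iota(v')\in M^G\subset\iota(J)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:noroot}]
In both parts admissibility is necessary, by Lemma~\ref{le:h90}.

(1): Let $k=\F_2$. The order $2^{p^n}-1$ of $k_n^\times$ is prime to $p$,
so $J(k_n)=0$ for $n\le\infty$ and $\xi_p\notin k_\infty$. Write an
admissible $M$ as in \eqref{eq:split}, with
$B=\bigoplus_{n\le n_0}P_n^{(\kappa_n)}$. For
$E=k_n((\Z^{(\kappa_n)}))$, with any ordering of the exponent group, we
have $J(E_\infty)\cong P_n^{(\kappa_n)}$. For $E=k_\infty((t))$, the
module $J(E_\infty)$ consists of the locally constant functions
$G\to\Fp$, so it is $D$.

If $M'$ is full, let $E^{(1)}$ realize it as in Lemma~\ref{le:full}. If
$M'=D^{(r)}$, take $E^{(1)}=k$ together with $r$ factors $k_\infty((t))$.
In either case add the factors $k_n((\Z^{(\kappa_n)}))$ for $n\le n_0$,
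and apply Lemma~\ref{le:glue}a).

(2): The field $k=\Fp$ realizes $0$, and Lemma~\ref{le:full} realizes
every full admissible module over it. Conversely, let $F$ have
characteristic $p$. If $F$ is perfect then $J=0$. Otherwise $F$ is
infinite and has a derivation $\partial$ with $\partial t=1$ for some
$t\in F$. Extend $\partial$ to $K$. Write $K_n=F(z)$ with $z\ne0$, and for
$c\in F$ put $f_c=N_{K_n/F}(t+c^pz^p)$. The element
\[
\frac{\partial f_c}{f_c}=\sum_{\tau\in G/G_n}\frac1{t+c^p\tau(z)^p}
\]
depends only on $[f_c]$. It is a nonconstant rational function of $c$,
since the terms have distinct poles, so it takes $|F|$ values. Thus
$|U_{p^n-1}(J)|\ge|F|\ge|J|$ for every $n$, and $J$ is full.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:universal}]
Given a module $V$, form $M$ by adjoining generators $x_{v,n}$, for
$v\in V$ and $n\ge0$, subject to $T^{p^n}x_{v,n}=v$. Then $M/V$ is an
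unbounded direct sum of modules $P_n$, and $T^\omega M=V$. A complement of
a cyclic summand of $M$ contains $T^\omega M$, so that summand is also a
summand of $M/V$. Hence $M$ is admissible, and Theorem~\ref{th:root}
applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:countable}]
By the theorems of Ulm and Zippin (see \cite{k,fu}), countable modules are
classified by $d$ and the $u_\alpha$, and (2) is the exact condition for a
countable module with these invariants to exist. Conditions (1) and (3)
then restate those of Theorem~\ref{th:root}.

It remains to see that if $J(K)$ is countable, then $K$ may be taken
countable. Choose a countable $G$-stable subfield $K'\subset K$ that
contains $\xi_p$, a generator of each $K_n/F$, and representatives of
$J(K)$, and that is closed under taking $p$th roots in $K$. Then $G$ acts
faithfully on $K'$, and $J(K')=J(K)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:curve}]
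Since $J(k_\infty)=0$, the kernel $S$ of the divisor map
$J\to\Div(\mathcal C_{k_\infty})/p$ is isomorphic to
$\Pic(\mathcal C_{k_\infty})[p]$. The target is a direct sum of modules
$P_n$, so $T^\omega J\subset S$. Conversely, let $[x]\in S$ and take any
$n$ with $x\in K_n$. The extension $K_{n+1}/K_n$ is unramified and every
valuation of $x$ is divisible by $p$, so $x$ is everywhere a local norm.
By Hasse's norm theorem it is a norm, and $[x]\in T^{p^{n+1}-p^n}J$. Hence
$S=T^\omega J$.

The module $S$ is finite. It is zero exactly when
$S^G=\Pic(\mathcal C)[p]$ is zero, that is, when $p$ does not divide the
class number. If $S=0$, the countable module $J$ is a direct sum of cyclic
modules, by Pr\"ufer's theorem. Conversely, every indecomposable module
is cyclic or isomorphic to $D$. So if $J$ is a direct sum of such modules,
then $S$ is divisible, and being finite it is zero.
\end{proof}

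\begin{thebibliography}{HMNST}

\bibitem[BJN]{bjn} L.~Bary-Soroker, M.~Jarden and D.~Neftin, \emph{The
Sylow subgroups of the absolute Galois group $\Gal(\Q)$}, arXiv:1403.3266.

\bibitem[CMSS]{cmss} F.~Chemotti, J.~Min\'a\v{c}, A.~Schultz and
J.~Swallow, \emph{Galois module structure of square power classes for
biquadratic extensions}, arXiv:2105.13207.

\bibitem[EH]{eh} I.~Efrat and D.~Haran, \emph{On Galois groups over
Pythagorean and semi-real closed fields}, Israel J. Math. \textbf{85}
(1994).

\bibitem[E]{e} A.~Eimer, \emph{Galois module structure of $p$th power
classes of abelian extensions of local fields}, arXiv:2006.15978.

\bibitem[Fu]{fu} L.~Fuchs, \emph{Infinite abelian groups}, vols.~I and II,
Academic Press, 1970 and 1973.

\bibitem[HMNST]{hmnst} L.~Heller, J.~Min\'a\v{c}, T.~T.~Nguyen, A.~Schultz
and N.~D.~T\^an, \emph{Galois module structure of some elementary
$p$-abelian extensions}, arXiv:2203.02604.

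\bibitem[K]{k} I.~Kaplansky, \emph{Infinite abelian groups}, revised ed.,
University of Michigan Press, 1969.

\bibitem[Ma]{may} W.~May, \emph{Multiplicative groups of fields}, Proc.
London Math. Soc. (3) \textbf{24} (1972).

\bibitem[MSS1]{mss} J.~Min\'a\v{c}, A.~Schultz and J.~Swallow,
\emph{Galois module structure of $p$th-power classes of cyclic extensions
of degree $p^n$}, Proc. London Math. Soc. (3) \textbf{92} (2006);
arXiv:math/0409532.

\bibitem[MSS2]{mss2} J.~Min\'a\v{c}, A.~Schultz and J.~Swallow,
\emph{Galois module structure of the units modulo $p^m$ of cyclic
extensions of degree $p^n$}, arXiv:2105.13216.

\bibitem[MS1]{ms} J.~Min\'a\v{c} and J.~Swallow, \emph{Galois module
structure of $p$th-power classes of extensions of degree $p$}, Israel J.
Math. \textbf{138} (2003); arXiv:math/0202224.

\bibitem[MS2]{ms2} J.~Min\'a\v{c} and J.~Swallow, \emph{Construction and
classification of some Galois modules}, arXiv:math/0304203.

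\bibitem[Sa]{sal} D.~J.~Saltman, \emph{Multiplicative field invariants and
the Brauer group}, J. Algebra \textbf{133} (1990).

\bibitem[T]{t} A.~Topaz, \emph{Commuting-liftable subgroups of Galois
groups II}, J. Reine Angew. Math. \textbf{730} (2017).

\end{thebibliography}

\end{document}
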